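\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\Cyl}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\e}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Type II singularities without matched barriers]{Type II singularities of the non-compact Yamabe flow without matched barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi, Daskalopoulos and King on type II singularities of the conformally flat Yamabe flow with a cylindrical end. The theorem gives the exact blow-up rate of the curvature and identifies the singularity model as the radial steady soliton. Our proof rests on one explicit subsolution, comparison with the soliton itself, and the Liouville theorem for the heat equation. It uses no gluing of barriers, no differential Harnack inequality and no classification of locally conformally flat solitons. It also removes two hypotheses: the Ricci curvature need not be positive, and the singular time need not be small.
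\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

Let $M$ be a manifold of dimension $n\ge3$. A family of metrics $g(t)$ on $M$, with scalar curvature $R$, moves by the {\em Yamabe flow} if
\begin{equation}\label{eq-yamabe}
\frac{\partial g}{\partial t}=-R\,g .
\end{equation}
Hamilton proposed this flow as a way of finding metrics of constant scalar curvature in a conformal class. On compact manifolds, convergence of the normalized flow was proved in increasing generality by Chow \cite{Ch}, Ye \cite{Y}, Schwetlick and Struwe \cite{SS} and Brendle \cite{B1,B2}. Complete non-compact solutions have a wider range of singular behavior, which is sorted by the growth of the curvature.

\begin{definition}
A singularity of \eqref{eq-yamabe} at a time $T<\infty$ has type I if $(T-t)\sup_M|\Rm|(\cdot,t)$ stays bounded as $t\to T^-$, and type II otherwise.
\end{definition}

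We work on $M=\R^n$ with metrics $g=u^{1-m}\,\delta_{ij}$, and we set
\[
m:=\frac{n-2}{n+2},\qquad c_n:=(n-1)(n-2).
\]
For such metrics \eqref{eq-yamabe} is the fast diffusion equation
\begin{equation}\label{eq-fde}
u_t=\frac{n-1}{m}\,\Delta u^m .
\end{equation}

We recall what is known about solutions with a {\em cylindrical end}. Type I singularities modeled on shrinking solitons were described by Daskalopoulos, King and Sesum \cite{DS1,DKS}; for the solitons themselves see \cite{DS2}. Choi and Daskalopoulos \cite{CD} found that a slower approach to the cylinder at infinity produces a type II singularity. Choi, Daskalopoulos and King \cite{CDK} then determined the rate and the profile of the singularity when the approach is logarithmic. Hsu \cite{Hs2} extended their barrier construction to smaller exponents $m$. Related results for rotationally symmetric Ricci flow and mean curvature flow appear in \cite{Wu,IW}.

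Our purpose is to give a simpler proof of the main theorem of \cite{CDK}, in the following form. We use the norm $|\Rm|^2=\frac12R_{ijkl}R^{ijkl}$, which corresponds to the constant stated there.

\begin{thm}\label{thm-main}
Let $\gamma,A,T>0$, and let $g_0=u_0^{1-m}\,\delta_{ij}$ be a smooth metric on $\R^n$ such that
\begin{enumerate}[{\em i)}]
\item $|x|^2u_0^{1-m}(x)<c_nT$ for all $x\in\R^n$, and
\item $|x|^2u_0^{1-m}(x)=c_n\Big(T-\big(\frac{\ln|x|}{A}\big)^{-\frac1\gamma}+O\big((\ln|x|)^{-\frac1\gamma-1}\big)\Big)$ as $|x|\to\infty$.
\end{enumerate}
Then \eqref{eq-yamabe} has a unique smooth solution $g(t)$ on $[0,T)$ with $g(0)=g_0$. It is complete, and it has a type II singularity at time $T$ with
\begin{equation}\label{eq-rate}
\lim_{t\to T^-}\,(T-t)^{1+\gamma}\,\sup_{\R^n}|\Rm|(\cdot,t)=\frac{2\gamma A}{\sqrt{n(n-1)}} .
\end{equation}
The supremum is attained for $t$ close to $T$. If $x_t$ is any point where it is attained, then
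\[
\big(\R^n,\ (T-t)^{-(1+\gamma)}g(t),\ x_t\big)
\]
converges as $t\to T^-$, in the smooth Cheeger--Gromov sense, to the radial steady gradient soliton with maximum scalar curvature $2\gamma A$, based at its tip.
\end{thm}

In \cite{CDK} it is assumed in addition that $g_0$ has positive Ricci curvature and that $T$ is small. The proof there constructs inner and outer barriers by matched asymptotic expansions, with more correction terms as $\gamma$ decreases, and glues them. The blow-up limit is then identified by means of Chow's Harnack inequality, a splitting theorem, and the classification of locally conformally flat solitons.

We proceed differently. Instead of one pair of barriers which is accurate everywhere, we use a separate pair for each sphere $\{|x|=e^a\}$, accurate only near that sphere. All of them are rescalings and translates of two fixed functions: the steady soliton, and the elementary subsolution \eqref{eq-B}. They determine the solution up to a bounded error at the scale of the tip. Far from the tip, this error converges to a bounded ancient solution of the heat equation on the cylinder, which must be constant. Thus every blow-up limit satisfies the soliton equation and is rotationally symmetric at infinity. The strong maximum principle then gives both properties everywhere.

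Several ideas come from earlier work. The outer approximation, the rescaling at the tip, and the use of interior estimates to bound the curvature away from the tip are from \cite{CDK}. Section 7 of that paper also combines compactness with the strong maximum principle, for data lying between its sharp barriers; compare the work of Berestycki and Hamel \cite{BH} on traveling fronts. Solitons tangent to the initial metric were used as barriers by Topping and Yin \cite{TY} for Ricci flow on surfaces. Linearizing on a neck, and carrying the resulting symmetry to the tip by a maximum principle for the linearized equation, follows the pattern of Haslhofer \cite{Ha} and Brendle and K.~Choi \cite{BC} for mean curvature flow. We use no result of \cite{CDK}. Apart from standard parabolic theory, we quote only the facts about the soliton ODE stated in Section \ref{sec-soliton}.

The {\em plan of the paper} is the following. Section \ref{sec-formal} explains the rate formally, and Section \ref{sec-notation} fixes the notation. The {\em barriers} are constructed in Section \ref{sec-barriers}, and the {\em outer region} is analyzed in Section \ref{sec-outer}. In Section \ref{sec-proof} we prove a {\em rigidity} statement for eternal solutions and deduce Theorem \ref{thm-main}.

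\section{Formal asymptotics}\label{sec-formal}

This section is motivation only. Write the metric as $c_nw\,(ds^2+g_{\Sp^{n-1}})$ with $s=\ln|x|$. Condition ii) says that initially $w\approx f(s):=T-(s/A)^{-1/\gamma}$. A round cylinder moves by $w_t=-1$, so we expect $w\approx f(s)-t$ as long as this quantity is positive. The tip should therefore lie near the point $a=A(T-t)^{-\gamma}$, where $f(a)=t$.

Near $a$ we may replace $f$ by its tangent line. A linear profile of slope $f'(a)$ is the tail of the steady soliton that travels with speed $1/f'(a)$. The maximum scalar curvature of that soliton is
\[
2/f'(a)=2\gamma A\,(T-t)^{-(1+\gamma)} .
\]
The error allowed in ii) is $O(f'(s))$, which amounts to a bounded shift in $s$. The barriers therefore need to be accurate only up to such a shift.

\section{Notation and scalings}\label{sec-notation}

\subsection{Coordinates and scalings}
Put $x=e^s\theta$ with $(s,\theta)\in\Cyl:=\R\times\Sp^{n-1}$, so that
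\[
g=u^{1-m}\,\delta_{ij}=c_n\,w\,(ds^2+g_{\Sp^{n-1}}),\qquad w=c_n^{-1}|x|^2u^{1-m}.
\]
No symmetry is assumed. For functions of $(s,\theta)$, the symbols $\nabla$ and $\Delta$ refer to the product metric of $\Cyl$. The formula for the scalar curvature under a conformal change reads $R\,w=1-N[w]$, where
\begin{equation}\label{eq-N}
N[w]:=\frac{\Delta\ln w}{n-2}+\frac{|\nabla\ln w|^2}{4}
=\frac{1}{(n-2)\,w}\Big(\Delta w+\frac{n-6}{4}\,\nabla\ln w\cdot\nabla w\Big).
\end{equation}
Away from the origin, \eqref{eq-fde} is thus equivalent to
\begin{equation}\label{eq-w}
w_t+1=N[w],
\end{equation}
and subsolutions correspond to subsolutions. A {\em solution} means a smooth positive solution $u$ of \eqref{eq-fde} on all of $\R^n$, and we refer to it by $u$, $w$ or $g$ as convenient. Solutions and subsolutions are preserved by rotations and by the transformations
\begin{equation}\label{eq-scaling}
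w\ \longmapsto\ \mu\,w\Big(s-a,\theta,\frac{t-b}{\mu}\Big),\qquad \mu>0,\quad a,b\in\R .
\end{equation}

\subsection{Functions}
Let $\kappa:=1+1/\gamma$. For $s>0$ define
\[
f(s):=T-\Big(\frac sA\Big)^{-\frac1\gamma},\qquad
\lambda(s):=f'(s)=\frac{A^{1/\gamma}}{\gamma}\,s^{-\kappa},\qquad
z(s,t):=\frac{f(s)-t}{\lambda(s)} .
\]
The function $f$ is increasing and concave. As $a\to\infty$,
\begin{equation}\label{eq-slow}
\frac{\lambda(a+s)}{\lambda(a)}\to1,\qquad \frac{f(a+s)-f(a)}{\lambda(a)}\to s,\qquad\text{locally uniformly in }s .
\end{equation}
The position and the scale of the tip are
\begin{equation}\label{eq-tip}
\sigma(t):=f^{-1}(t)=A\,(T-t)^{-\gamma},\qquad \lambda(\sigma(t))=\frac{(T-t)^{1+\gamma}}{\gamma A}.
\end{equation}
Let $w_0$ correspond to $u_0$. Conditions i) and ii) say that, for some $M>0$,
\begin{equation}\label{eq-data}
w_0<T\quad\text{on }\Cyl,\qquad |w_0-f(s)|\le M\lambda(s)\quad\text{for large }s .
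\end{equation}
Since $u_0$ is continuous and positive, it follows that $u_0$ is bounded and that, for some $c>0$,
\begin{equation}\label{eq-crude}
w_0\ge c\,\min\{1,e^{2s}\}.
\end{equation}

\subsection{The steady soliton}\label{sec-soliton}
A function $W(s-t)$ solves \eqref{eq-w} exactly when $\rho:=W'/W$ satisfies
\begin{equation}\label{eq-ode}
\frac{\rho'}{n-2}=1-\frac{\rho^2}{4}-\rho\,W .
\end{equation}
We quote the following facts about this ODE from \cite{DS2,Hs1} and \cite[Proposition 2.1 and Corollary 2.4]{CD}.

\smallskip
{\em Up to translation, \eqref{eq-ode} has exactly one positive solution $W$ on $\R$ for which $g_W:=c_nW(s)(ds^2+g_{\Sp^{n-1}})$ extends to a smooth metric on $\R^n$. It satisfies $W'>0$, and $W(\xi)-\xi$ has a finite limit as $\xi\to+\infty$.}
\smallskip

We fix a translate such that, for some constant $C$,
\begin{equation}\label{eq-W}
W(\xi)\ge\xi\quad\text{for all }\xi,\qquad W(\xi)\le\xi+C\quad\text{for }\xi\ge0 .
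\end{equation}

\begin{lemma}\label{lem-soliton}
The scalar curvature of $g_W$ is $\rho$, which decreases strictly from the value $2$ at the origin. The norm $|\Rm|$ equals $2/\sqrt{n(n-1)}$ at the origin and is strictly smaller elsewhere.
\end{lemma}

The soliton in Theorem \ref{thm-main} is therefore $(\gamma A)^{-1}g_W$.

\subsection{Compactness and comparison}
We use the standard local estimates for parabolic equations \cite[Chapters III--V]{LSU}. A sequence of functions satisfying \eqref{eq-fde} or \eqref{eq-w}, locally uniformly bounded above and away from zero, has a subsequence converging in $C^\infty_{\rm loc}$. The convergence holds up to the final time, and also up to the initial time if the initial data converge smoothly. The same is true for locally uniformly bounded solutions of linear equations whose coefficients converge smoothly to those of a parabolic equation.

We also use the comparison principle of Herrero and Pierre \cite{HP}, which requires no condition at infinity.

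\begin{lemma}\label{lem-comparison}
Let $u\ge0$ be a subsolution and $v\ge0$ a supersolution of \eqref{eq-fde} on $\R^n\times[0,t_1]$, with $u$, $v$, $u^m$, $v^m$ smooth. If $u\le v$ at $t=0$, then $u\le v$ on $\R^n\times[0,t_1]$.
\end{lemma}

Both lemmas are known. Their short proofs are included at the end of the paper.

\section{Barrier construction}\label{sec-barriers}

In this section we show that the solution exists up to time $T$ and equals $f(s)-t+O(\lambda(s))$ where $f(s)\ge t$.

\subsection{The lower barrier}
We begin with a subsolution that is close to $s-t$ near $s=0$ and is extremely small when $|s|$ is much larger than $\ln|t|$.

\begin{lemma}\label{lem-B}
There are absolute constants $k,\tau_0\ge2$ such that
\begin{equation}\label{eq-B}
B(s,t):=\tau\,\exp\Big(\frac s\tau-\tau^{-3/2}-\tau^{-k}\cosh s\Big),\qquad \tau:=-t,
\end{equation}
is a subsolution of \eqref{eq-w} for $s\in\R$ and $\tau\ge\tau_0$.
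\end{lemma}

\begin{proof}
Let $k:=1+33e^{17}$ and $\eta:=(1+k\ln\tau)/\tau$. Choose $\tau_0\ge2$ so that $e^{17}\eta^2\le\frac12\tau^{-3/2}$ for $\tau\ge\tau_0$. In particular $\eta\le1$. Write
\[
B=\tau e^{-\psi},\qquad \psi:=\phi+\tau^{-3/2}-\frac s\tau,\qquad \phi:=\tau^{-k}\cosh s .
\]
Differentiating, and using the first expression in \eqref{eq-N}, we get
\begin{align}
-e^{\psi}B_t&=1+k\phi+\tfrac32\tau^{-3/2}-\frac s\tau=1+\psi+(k-1)\phi+\tfrac12\tau^{-3/2},\label{eq-Bt}\\
N[B]&=\frac{\psi_s^2}{4}-\frac{\phi}{n-2}\ \ge\ \frac{\psi_s^2}{4}-\phi .\label{eq-NB}
\end{align}
Since $|s|\le\ln(2\cosh s)=\ln(2\phi)+k\ln\tau\le\phi+k\ln\tau$, we also have
\[
\frac{|s|}{\tau}\le\phi+\eta,\qquad |\psi|\le2\phi+\eta .
\]

Suppose first that $\phi\ge8$. Then $|\psi_s|=|\tau^{-k}\sinh s-\tau^{-1}|\ge\phi-2$, so $N[B]\ge\frac14(\phi-2)^2-\phi\ge1$. The first equality in \eqref{eq-Bt} gives $B_t\le0$. Hence $B_t+1\le N[B]$.

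Suppose next that $\phi\le8$. Then $|\psi|\le17$ and $\frac12\psi^2\le4\phi^2+\eta^2\le32\phi+\eta^2$. By Taylor's theorem,
\[
e^\psi(1+\phi)\le1+\psi+e^{17}\big(\tfrac12\psi^2+\phi\big)\le1+\psi+e^{17}(33\phi+\eta^2)\le-e^\psi B_t ,
\]
where the last step uses \eqref{eq-Bt} and the choice of $k$ and $\tau_0$. Hence $B_t+1\le-\phi\le N[B]$, by \eqref{eq-NB}.
\end{proof}

\begin{prop}\label{prop-lower}
There are constants $a_0,C_1>0$ with the following property. If $w$ is any solution on $[0,T)$ with $w(\cdot,0)\ge w_0$, then for all $a\ge a_0$, $\theta\in\Sp^{n-1}$ and $t\in[0,T)$,
\begin{align}
w(a,\theta,t)&\ge f(a)-t-C_1\lambda(a),\label{eq-lower}\\
w(s,\theta,t)&\ge\lambda(a)\,e^{2(s-a)}\qquad\text{if }\ s\le a\ \text{ and }\ z(a,t)\ge C_1+1 .\label{eq-lower-in}
\end{align}
\end{prop}

\begin{proof}
Set $t_a:=f(a)-(\kappa+2M+1)\lambda(a)$ and
\[
w_a^-(s,t):=\lambda(a)\,B\Big(s-a,\frac{t-t_a}{\lambda(a)}\Big).
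\]
By Lemma \ref{lem-B} and \eqref{eq-scaling}, this is a subsolution for $t\le t_a-\tau_0\lambda(a)$.

\begin{claim}\label{claim-initial}
For large $a$ we have $w_a^-(\cdot,0)\le w_0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-initial}]
At $t=0$ the variable $\tau$ in \eqref{eq-B} equals $t_a/\lambda(a)$, which is comparable to $a^\kappa$. So $a\le\tau\le a^{\kappa+1}$ for large $a$. Let $d:=|s-a|$.

In the range $d\le\sqrt a$ we have $\lambda(s)\le2\lambda(a)$ and $|f''(s)|\le2\kappa\lambda(a)/a$ for large $a$. Taylor's theorem and \eqref{eq-data} give
\[
w_0\ge f(a)+\lambda(a)(s-a-\kappa-2M)=t_a+\lambda(a)(s-a+1).
\]
On the other hand $d^2\le\tau$, and $e^y\le1+y+y^2$ for $|y|\le1$, so
\[
w_a^-(s,0)\le\lambda(a)\,\tau\,e^{(s-a)/\tau}\le t_a+\lambda(a)(s-a+1).
\]

In the range $d\ge\sqrt a$ we have $\tau\le d^{2\kappa+2}$ and $s\ge-d$. For large $a$, \eqref{eq-crude} then gives
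\[
w_a^-(s,0)\le T\exp\Big(d-\tfrac12\,d^{-k(2\kappa+2)}e^d\Big)\le c\,e^{-2d}\le w_0 .\qedhere
\]
\end{proof}

In Euclidean coordinates $w_a^-$ contains a factor $\exp(-b(t)/|x|)$ with $b(t)>0$. The corresponding function $u$ and its power $u^m$ therefore extend smoothly by zero to the origin, and Lemma \ref{lem-comparison} applies. Since $B(0,-\tau)\ge\tau-2$, we obtain
\[
w(a,\theta,t)\ge t_a-t-2\lambda(a)\qquad\text{for }\ 0\le t\le t_a-\tau_0\lambda(a).
\]
For these times \eqref{eq-lower} follows with $C_1:=\kappa+2M+1+\tau_0$. For later times its right side is negative.

The function $\lambda(a)e^{2(s-a)}$ corresponds to a constant $u$. By \eqref{eq-crude}, it lies below $w_0$ on $\{s\le a\}$ once $\lambda(a)\le c$. If $z(a,t)\ge C_1+1$, then by \eqref{eq-lower} it lies below $w$ on $\{s=a\}\times[0,t]$. The minimum principle for $u$ on the ball $\{|x|\le e^a\}$ gives \eqref{eq-lower-in}.
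\end{proof}

This also yields the solution of Theorem \ref{thm-main}. For $0<\e<1$, the standard theory of uniformly parabolic equations provides a global solution $u^\e$ with initial data $u_0+\e$ and with $\e\le u^\e\le\sup u_0+1$. Taking $a$ large in \eqref{eq-lower-in} bounds $u^\e$ away from zero, independently of $\e$, on any compact subset of $\R^n\times[0,T)$. A subsequential limit as $\e\to0$ is a solution on $[0,T)$ with initial data $u_0$, and it is unique by Lemma \ref{lem-comparison}. From now on $w$ denotes this solution, unless stated otherwise.

\subsection{The upper barrier}
Because $f$ is concave, the solitons whose tails are the tangent lines of $f$ lie above the solution after one fixed translation.

\begin{prop}\label{prop-upper}
There is $L>0$ such that for every $a>0$,
\begin{equation}\label{eq-upper}
w(s,\theta,t)\le w_a^+(s,t):=\lambda(a)\,W\big(s-a+L+z(a,t)\big)\qquad\text{on }\ \Cyl\times[0,T).
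\end{equation}
\end{prop}

\begin{proof}
Since $u_0$ is bounded, there is $s_0\in\R$ with $w_0\le\frac T2e^{2(s-s_0)}$ on $\Cyl$. For large $s$, \eqref{eq-slow} and \eqref{eq-data} give $w_0\le f(s+2M)$. On compact subsets of $\Cyl$ we have $\max w_0<T=f(\infty)$. Hence there is $L\ge2M$ such that $s_0+L>0$ and
\[
f(s+L)\ge\max\{w_0(s,\theta),\,T/2\}\qquad\text{for }\ s\ge s_0 .
\]
For $s\ge s_0$, \eqref{eq-W} and the concavity of $f$ give
\[
w_a^+(s,0)\ge f(a)+\lambda(a)(s+L-a)\ge f(s+L)\ge\max\{w_0,T/2\}.
\]
The function $e^{-2\xi}W(\xi)$ is decreasing because $\rho<2$. So for $s\le s_0$,
\[
w_a^+(s,0)\ge e^{2(s-s_0)}\,w_a^+(s_0,0)\ge\tfrac T2\,e^{2(s-s_0)}\ge w_0 .
\]
By \eqref{eq-scaling} the function $w_a^+$ is a solution, and Lemma \ref{lem-comparison} finishes the proof.
\end{proof}

Take $a=s$ in \eqref{eq-lower} and \eqref{eq-upper}, and use \eqref{eq-W}. This gives a constant $C_2$ such that
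\begin{equation}\label{eq-main}
\big|w(s,\theta,t)-(f(s)-t)\big|\le C_2\,\lambda(s)\qquad\text{for }\ s\ge a_0,\ \ 0\le t\le f(s).
\end{equation}
In particular $w\to T-t$ as $s\to\infty$, locally uniformly in $t\in[0,T)$. Thus $g(t)$ is complete, and by interior estimates its curvature is bounded on compact subintervals of $(0,T)$.

\section{Asymptotic shape in the outer region}\label{sec-outer}

The {\em outer region} is the set where $z(s,t)$ is large. In this section we show that the error in \eqref{eq-main}, although it need not be small compared with $\lambda(s)$, has a gradient that is small compared with $\lambda(s)$ there.

\begin{prop}\label{prop-outer}
For every $\e>0$ there are $Z_\e>0$ and $t_\e<T$ such that
\begin{equation}\label{eq-outer}
|w_t+1|+\Big|\frac{\nabla w}{\lambda(s)}-\partial_s\Big|\le\e
\qquad\text{and}\qquad (f(s)-t)\,|\Rm|\le1
\end{equation}
at all points with $z(s,t)\ge Z_\e$ and $t_\e\le t<T$.
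\end{prop}

\begin{proof}
Otherwise \eqref{eq-outer} fails at points $(s_i,\theta_i,t_i)$ with $t_i\to T$ and $z_i:=z(s_i,t_i)\to\infty$. Then $s_i\ge\sigma(t_i)\to\infty$ and $0<\mu_i:=f(s_i)-t_i\to0$. Define
\[
\hat w_i(s,\theta,t):=\frac1{\mu_i}\,w\big(s_i+s,\theta,f(s_i)+\mu_it\big),\qquad v_i:=z_i\,(\hat w_i+t),
\]
for $-f(s_i)/\mu_i\le t\le-1$. These intervals exhaust $(-\infty,-1]$, and the given point corresponds to $(0,\theta_i,-1)$.

For bounded $s$ and large $i$ we have $f(s_i+s)\ge t_i$, by \eqref{eq-slow} and $z_i\to\infty$. So \eqref{eq-main} applies, and since $\mu_i=z_i\lambda(s_i)$ it reads
\begin{equation}\label{eq-vi}
\Big|v_i-\frac{f(s_i+s)-f(s_i)}{\lambda(s_i)}\Big|\le C_2\,\frac{\lambda(s_i+s)}{\lambda(s_i)} .
\end{equation}
By \eqref{eq-slow}, the functions $v_i$ are locally uniformly bounded. Hence $\hat w_i=-t+v_i/z_i\to-t$ locally uniformly on $\Cyl\times(-\infty,-1]$. The convergence is smooth because $\hat w_i$ solves \eqref{eq-w}. The limit is the shrinking cylinder, which has $|\Rm|=c_n^{-1/2}$ at $t=-1$. At the points $(s_i,\theta_i,t_i)$ we conclude that
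\begin{equation}\label{eq-first}
w_t\to-1,\qquad \mu_i\,|\Rm|\to c_n^{-1/2}<1 .
\end{equation}

By the second expression in \eqref{eq-N}, $v_i$ solves the linear equation
\[
(n-2)\,\hat w_i\,\partial_tv_i=\Delta v_i+\frac{n-6}{4}\,\nabla\ln\hat w_i\cdot\nabla v_i .
\]
A subsequence therefore converges smoothly on compact subsets of $\Cyl\times(-\infty,-1]$ to a solution of $(n-2)|t|\,v_t=\Delta v$. By \eqref{eq-vi} and \eqref{eq-slow}, $|v-s|\le C_2$.

In the time variable $l:=-\ln|t|/(n-2)\in(-\infty,0]$, the function $h:=v-s$ is thus a bounded ancient solution of the heat equation on $\Cyl$. Bounded solutions on $\Cyl$ obey the standard estimate $|\nabla h(\cdot,l)|\le C\,(l-l')^{-1/2}\sup|h|$ for all $l'<l$. Letting $l'\to-\infty$ gives $\nabla h=0$. Along the subsequence, then,
\[
\frac{\nabla w(s_i,\theta_i,t_i)}{\lambda(s_i)}-\partial_s=\nabla v_i(0,\theta_i,-1)-\partial_s\to0 .
\]
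Together with \eqref{eq-first}, this contradicts the choice of the points.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

The blow-up limits at the tip will be identified by the following rigidity statement.

\begin{prop}\label{prop-rigidity}
Let $w$ be a solution defined for all $t\in\R$. Suppose that for some constant $C$,
\begin{equation}\label{eq-F1}
\min\{1,e^{2(s-t-C)}\}\le w\le W(s-t+C),
\end{equation}
and that for every $\e>0$ there is $Z_\e$ such that
\begin{equation}\label{eq-F2}
|w_t+1|+|\nabla w-\partial_s|\le\e\qquad\text{where }\ s-t>Z_\e .
\end{equation}
Then $w=W(s-t+b)$ for some $b\in\R$.
\end{prop}

\begin{proof}
Let $\F$ be the set of all solutions on $\R^n\times\R$ that satisfy \eqref{eq-F1} and \eqref{eq-F2} with the given constants. By \eqref{eq-F1}, the corresponding functions $u$ are uniformly bounded above and away from zero on every compact subset of $\R^n\times\R$. So $\F$ is compact in $C^\infty_{\rm loc}(\R^n\times\R)$. It is also invariant under the shifts $(s,t)\mapsto(s+b,t+b)$, which move any point to time $0$.

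We use this as follows. Let $Q$ be a continuous function on $\F\times\R^n\times\R$ that is unchanged when the solution and the point are shifted together. Suppose that for every $\delta>0$ there is $Z$ such that $Q\le\delta$ wherever $s-t>Z$. Then
\begin{equation}\label{eq-attained}
\text{if }\ \sup Q>0,\ \text{ the supremum is attained.}
\end{equation}
Indeed, a maximizing sequence can be shifted into a compact set of the form $\F\times\{|x|\le e^Z\}\times\{0\}$.

Let $Y$ be $\partial_t$, or $\partial_t+\partial_s$, or a Killing field of $\Sp^{n-1}$ with $|Y|\le1$. The function $h=Y\ln w$ extends smoothly across the origin, since $\partial_s\ln w=2+(1-m)\,x\cdot\nabla_x\ln u$ and rotations are smooth on $\R^n$. The flow of $Y$ maps solutions to solutions, so $h$ satisfies the linearization of $\partial_t\ln w=-R$, namely
\begin{equation}\label{eq-lin}
h_t=(n-1)\,\Delta_gh+R\,h\qquad\text{on }\ \R^n\times\R .
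\end{equation}
In particular $R=-w_t/w$ satisfies \eqref{eq-lin}.

\begin{claim}\label{claim-R}
Every member of $\F$ has $R>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-R}]
By \eqref{eq-F2}, $R>0$ where $s-t>Z_{1/2}$. If $R$ were negative somewhere, then by \eqref{eq-attained} with $Q=-R$, some member of $\F$ would have a negative space-time minimum of $R$. At that point $0=R_t=(n-1)\Delta_gR+R^2>0$, which is impossible. Thus $R\ge0$. Since $R$ does not vanish identically at any time, the strong maximum principle gives $R>0$.
\end{proof}

Now let $Y$ be $\partial_t+\partial_s$ or a Killing field as above, and take
\[
Q:=\pm\frac{Y\ln w}{R}=\mp\frac{Yw}{w_t}.
\]
By \eqref{eq-F2}, $|Q|\le\e/(1-\e)$ where $s-t>Z_\e$, for $0<\e<1$. As a quotient of two solutions of \eqref{eq-lin}, $Q$ satisfies
\[
Q_t=(n-1)\big(\Delta_gQ+2\,\langle\nabla\ln R,\nabla Q\rangle_g\big).
\]
If $Q$ were positive somewhere, then by \eqref{eq-attained} it would have a positive space-time maximum on some member of $\F$, say at time $t_0$. By the strong maximum principle $Q(\cdot,t_0)$ would be a positive constant, contrary to its decay at infinity. So $Q\le0$ for both signs, that is, $Yw=0$.

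Hence $w$ is radial and depends only on $s-t$. By the uniqueness statement in Section \ref{sec-soliton}, it is a translate of $W(s-t)$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Existence, uniqueness and completeness were shown in Section \ref{sec-barriers}. Take any sequence $t_i\to T^-$. Put $\sigma_i:=\sigma(t_i)$ and $\lambda_i:=\lambda(\sigma_i)$, and consider the solutions
\[
w_i(s,\theta,t):=\frac1{\lambda_i}\,w(\sigma_i+s,\theta,t_i+\lambda_it).
\]
The corresponding metric $g_i(t)$ is the pull-back of $\lambda_i^{-1}g(t_i+\lambda_it)$ under $x\mapsto e^{\sigma_i}x$. By \eqref{eq-tip}, the time intervals of these solutions exhaust $\R$. By \eqref{eq-slow},
\begin{equation}\label{eq-z}
z(\sigma_i+s,\,t_i+\lambda_it)\to s-t .
\end{equation}

Estimate \eqref{eq-upper} with $a=\sigma_i$ says that $w_i\le W(s-t+L)$. For fixed $b\in\R$ and large $i$, \eqref{eq-z} and \eqref{eq-lower-in} with $a=\sigma_i+b$ give
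\[
w_i\ge\frac{\lambda(\sigma_i+b)}{\lambda_i}\,e^{2(s-b)}\qquad\text{for }\ s\le b,\ \ t\le b-C_1-2 .
\]
The Euclidean conformal factors of $g_i$ are therefore locally uniformly bounded above and away from zero on $\R^n\times\R$. A subsequence converges in $C^\infty_{\rm loc}(\R^n\times\R)$ to an eternal solution.

Choosing $b=\max\{s,t+C_1+2\}$ shows that the limit satisfies \eqref{eq-F1} with $C=\max\{L,C_1+2\}$. It satisfies \eqref{eq-F2} by Proposition \ref{prop-outer}, \eqref{eq-slow} and \eqref{eq-z}. By Proposition \ref{prop-rigidity}, the limit is a translate of $W(s-t)$. Along the subsequence, then, $g_i(0)$ converges smoothly on compact sets to the pull-back of $g_W$ under a dilation.

It remains to bound the curvature outside compact sets. Let $Z_1$ be given by Proposition \ref{prop-outer} with $\e=1$, and fix $\ell\ge\max\{Z_1,n\}$. For $s\ge\sigma_i+\ell$, the concavity and monotonicity of $f$ give
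\[
z(s,t_i)\ge s-\sigma_i\ge Z_1,\qquad f(s)-t_i\ge\ell\,\lambda(\sigma_i+\ell).
\]
The second bound in \eqref{eq-outer}, together with \eqref{eq-slow}, now yields
\[
\limsup_{i\to\infty}\ \sup_{|x|\ge e^\ell}|\Rm_{g_i(0)}|\le\frac1\ell<\frac{2}{\sqrt{n(n-1)}} .
\]
On $\{|x|\le e^\ell\}$ we use the smooth convergence and Lemma \ref{lem-soliton}. It follows that, along the subsequence, $|\Rm_{g_i(0)}|$ attains its supremum for large $i$, that the supremum tends to $2/\sqrt{n(n-1)}$, and that all maximum points tend to the origin. Since $g_W$ is complete, $(\R^n,g_i(0))$ based at any such points converges to $(\R^n,g_W,0)$ in the Cheeger--Gromov sense.

By \eqref{eq-tip}, $(T-t_i)^{-(1+\gamma)}g(t_i)$ is isometric to $(\gamma A)^{-1}g_i(0)$. Thus every sequence $t_i\to T^-$ has a subsequence along which all conclusions of the theorem hold, with limit $(\R^n,(\gamma A)^{-1}g_W,0)$. The limit does not depend on the sequence, so the conclusions hold as $t\to T^-$.
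\end{proof}

We close with the proofs of the two lemmas from Section \ref{sec-notation}.

\begin{proof}[Proof of Lemma \ref{lem-soliton}]
For $w=W(s-t)$ we have $R=-w_t/w=\rho>0$. Smoothness at the origin gives $W\to0$, $\rho\to2$ and $\rho'\to0$ as $\xi\to-\infty$. Differentiating \eqref{eq-ode},
\[
\frac{\rho''}{n-2}+\Big(\frac\rho2+W\Big)\rho'=-\rho\,W'<0 .
\]
So $\rho'\exp\big((n-2)\int_0^\xi(\rho/2+W)\big)$ is strictly decreasing, and it tends to $0$ at $-\infty$. Hence $\rho'<0$.

The radial and tangential sectional curvatures of $g_W$ are
\[
K_0=-\frac{\rho'}{2c_nW}>0,\qquad K_1=\frac{1-\rho^2/4}{c_nW},
\]
and $|\Rm|^2=2(n-1)K_0^2+c_nK_1^2$. At the origin both curvatures equal $2/(n(n-1))$. With $D:=K_1-K_0$ we have
\[
K_1'=-\rho D,\qquad \rho=R=n(n-1)K_1-2(n-1)D .
\]
Differentiating the second identity gives $2(n-1)(W^{n/2}D)'=-W^{n/2}\rho'>0$. Since $W^{n/2}D\to0$ at $-\infty$, we get $D>0$, and so $K_1'<0$. Therefore $0<K_0<K_1<2/(n(n-1))$ away from the origin, which proves the lemma.
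\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-comparison}]
This is the argument of \cite{HP}. Let $D:=(u-v)_+$ and $E:=(u^m-v^m)_+\le D^m$. By Kato's inequality, $D_t\le\frac{n-1}{m}\Delta E$ in the sense of distributions.

Take a smooth compactly supported function $0\le\chi\le1$ equal to $1$ on the unit ball, and an integer $p\ge2/(1-m)$. Then $\zeta:=\chi(x/r)^p$ satisfies $|\Delta\zeta|\le Cr^{-2}\zeta^m$. By H\"older's inequality, $I(t):=r^{-n}\int D\zeta\,dx$ satisfies $I'\le Cr^{-2}I^m$. As $I(0)=0$, we get $I^{1-m}\le Ct_1r^{-2}$.

The averages of $D$ over $\{|x|\le r\}$ thus tend to $0$ as $r\to\infty$, uniformly in $t$, and by Jensen's inequality so do those of $E$. The nonnegative function $V:=\int_0^tE\,dt'$ is subharmonic, because $\frac{n-1}{m}\Delta V\ge D(\cdot,t)\ge0$. The mean value inequality gives $V=0$. Hence $E=0$, that is, $u\le v$.
\end{proof}

\begin{thebibliography}{CDK}

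\bibitem[BH]{BH} H. Berestycki and F. Hamel, {\em Generalized travelling waves for reaction-diffusion equations}, Contemp. Math. 446 (2007), 101--123.

\bibitem[B1]{B1} S. Brendle, {\em Convergence of the Yamabe flow for arbitrary initial energy}, J. Differential Geom. 69 (2005), 217--278.

\bibitem[B2]{B2} S. Brendle, {\em Convergence of the Yamabe flow in dimension 6 and higher}, Invent. Math. 170 (2007), 541--576.

\bibitem[BC]{BC} S. Brendle and K. Choi, {\em Uniqueness of convex ancient solutions to mean curvature flow in $\R^3$}, Invent. Math. 217 (2019), 35--76.

\bibitem[CD]{CD} B. Choi and P. Daskalopoulos, {\em Yamabe flow: steady solitons and type II singularities}, Nonlinear Anal. 173 (2018), 1--18. Numbering as in arXiv:1709.03192.

\bibitem[CDK]{CDK} B. Choi, P. Daskalopoulos and J. King, {\em Type II singularities on complete non-compact Yamabe flow}, J. Reine Angew. Math. 772 (2021), 83--119. Numbering as in arXiv:1809.05281.

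\bibitem[Ch]{Ch} B. Chow, {\em The Yamabe flow on locally conformally flat manifolds with positive Ricci curvature}, Comm. Pure Appl. Math. 45 (1992), 1003--1014.

\bibitem[DKS]{DKS} P. Daskalopoulos, J. King and N. Sesum, {\em Extinction profile of complete non-compact solutions to the Yamabe flow}, Comm. Anal. Geom. 27 (2019), 1757--1798.

\bibitem[DS1]{DS1} P. Daskalopoulos and N. Sesum, {\em On the extinction profile of solutions to fast diffusion}, J. Reine Angew. Math. 622 (2008), 95--119.

\bibitem[DS2]{DS2} P. Daskalopoulos and N. Sesum, {\em The classification of locally conformally flat Yamabe solitons}, Adv. Math. 240 (2013), 346--369.

\bibitem[Ha]{Ha} R. Haslhofer, {\em Uniqueness of the bowl soliton}, Geom. Topol. 19 (2015), 2393--2406.

\bibitem[HP]{HP} M. A. Herrero and M. Pierre, {\em The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

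\bibitem[Hs1]{Hs1} S.-Y. Hsu, {\em Singular limit and exact decay rate of a nonlinear elliptic equation}, Nonlinear Anal. 75 (2012), 3443--3455.

\bibitem[Hs2]{Hs2} S.-Y. Hsu, {\em Super fast vanishing solutions of the fast diffusion equation}, arXiv:1902.09165.

\bibitem[IW]{IW} J. Isenberg and H. Wu, {\em Mean curvature flow of noncompact hypersurfaces with Type-II curvature blow-up}, arXiv:1603.01664.

\bibitem[LSU]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, {\em Linear and quasilinear equations of parabolic type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem[SS]{SS} H. Schwetlick and M. Struwe, {\em Convergence of the Yamabe flow for ``large'' energies}, J. Reine Angew. Math. 562 (2003), 59--100.

\bibitem[TY]{TY} P. M. Topping and H. Yin, {\em Rate of curvature decay for the contracting cusp Ricci flow}, arXiv:1606.07877.

\bibitem[Wu]{Wu} H. Wu, {\em On Type-II singularities in Ricci flow on $\R^N$}, arXiv:1210.4089.

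\bibitem[Y]{Y} R. Ye, {\em Global existence and convergence of Yamabe flow}, J. Differential Geom. 39 (1994), 35--50.

\end{thebibliography}

\end{document}
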